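# Non-Bloch Bulk-Boundary Correspondence for Almost Every Periodic Drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Bloch descriptions of driven non-Hermitian chains have rested on a gauge that removes the skin effect at all times, on Bloch Hamiltonians that commute at different times, or on numerical checks. We prove a theory that needs none of these. For almost every drive, with any number of bands and any finite hopping range, we determine the limiting spectrum and density of states of the open chain. For almost every chiral drive, two bulk winding numbers give the exact numbers of $0$ and $\pi/T$ modes, and these modes survive weak local disorder uniformly in the length. We also obtain the spectrum and the net edge chirality for almost every two-step drive of the Su-Schrieffer-Heeger model with time-dependent nonreciprocity. An example shows that "almost every" cannot be replaced by "every".

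## Introduction

The skin effect pushes the bulk states of a non-Hermitian chain to its ends, so that Bloch invariants miscount the edge states. In static chains the bulk-boundary correspondence (BBC) is recovered on the generalized Brillouin zone (GBZ), where the two middle roots of the characteristic polynomial have equal modulus [1,2]. The mathematics goes back to Schmidt and Spitzer [3] and Widom [4]. With several bands, the rule requires certain boundary determinants to be nonzero. Koekenbier and Schulz-Baldes obtained genericity results for such conditions in static block-tridiagonal chains [5].

Periodic driving makes the characteristic equation transcendental, and the open-chain Floquet operator is neither banded nor Toeplitz. Wu and An combined symmetric time frames with the GBZ to count $0$ and $\pi/T$ modes [6]. Their explicit construction uses a drive for which one imaginary gauge transformation works at all times. Related invariants and GBZ rules have been proposed and tested in particular models [7–10], most recently by Zhou for two-band chains with a circular GBZ [10]. Hu *et al.* developed a Floquet GBZ theory at arbitrary frequency, but restricted it to Bloch Hamiltonians that commute at different times [11]. Wu, Yang, and Liu questioned the stability of the non-Bloch count and turned to singular values [12]. We know of no proof that a GBZ gives the spectrum or the edge modes of a general drive.

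In this work we give such a proof. We factor the characteristic polynomial of the open chain into a bulk exponential and a boundary determinant. The main step is to show that this determinant generically vanishes on no open set, although only translation-invariant changes of the drive are allowed. For general drives, the reason is that bulk pulses generate every local boundary operator. For the two-step Su-Schrieffer-Heeger (SSH) model, it is that the complex momenta can be permuted arbitrarily by analytic continuation. All proofs are in the Supplemental Material.

## Floquet non-Bloch bands

Consider a chain with $q$ orbitals per cell, range $R\ge1$, and period $T$:
$$
(H(t)\psi)_l=\sum_{|n|\le R}h_n(t)\psi_{l+n},\qquad h(\beta,t)=\sum_{|n|\le R}h_n(t)\beta^n .
$$
The *drives* form the complex Banach space with norm $\|h\|=\sum_n\int_0^T\|h_n(t)\|dt$. Let $U_L$ be the one-period evolution of the open chain $1\le l\le L$, and let $u(\beta)$ be that of $h(\beta,t)$. With $\lambda=e^{-i\varepsilon T}$, put
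$$
f(\beta,\lambda)=\det[\lambda-u(\beta)] .
$$

This function generally has infinitely many zeros in $\beta\in\mathbb C^*$, so we locate the "middle" ones by a winding number. Let $\nu(r,\lambda)$ be the winding of $f$ along $|\beta|=r$. It is nondecreasing in $r$. Call $r$ *admissible* for $\lambda$ if $f$ has no zero on that circle and $\nu=0$. Define
$$
\Lambda=\{\lambda:\text{no radius is admissible}\},\qquad
\varphi(\lambda)=\inf_{r>0}\int_0^{2\pi}\frac{dk}{2\pi}\ln|f(re^{ik},\lambda)| . \tag{1}
$$
The set $\Lambda$ is compact, since $r=1$ is admissible whenever $|\ln|\lambda||>\|h\|$. The function $\varphi$ is the Floquet analogue of the minimized Ronkin function of Ref. [13].

For an admissible $r$, use the norm $\|\psi\|_r^2=\sum_l r^{-2l}|\psi_l|^2$. Let $U_\infty$, $U_>$, and $U_<$ be the Floquet operators on $\mathbb Z$, on $l\ge1$, and on $l\le0$. The last two describe the left and right ends. The *boundary determinant* is
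$$
D(\lambda)=\det\big[(\lambda-U_<\oplus U_>)(\lambda-U_\infty)^{-1}\big],\qquad\lambda\notin\Lambda .
$$
It is holomorphic and independent of the admissible radius. Call a drive *regular* if $\Lambda$ has zero area and the zeros of $D$ are isolated.

**Theorem 1.** For every drive, locally uniformly outside $\Lambda$,
$$
\det(\lambda-U_L)=e^{L\Phi(\lambda)}\big[D(\lambda)+O(e^{-cL})\big], \tag{2}
$$
where $c>0$, $\Phi$ is locally holomorphic, and $\operatorname{Re}\Phi=\varphi$. For a regular drive, as $L\to\infty$:

(a) The normalized eigenvalue distribution of $U_L$ converges weakly to $\nabla^2\varphi/(2\pi q)$, whose support is exactly $\Lambda$.

(b) The spectrum converges in Hausdorff distance to $\Lambda\cup\{D=0\}$. A zero of order $m$ attracts exactly $m$ eigenvalues, exponentially fast.

Equation (2) is a formula of Szegő-Widom type; compare Refs. [4,14].

## Translation-invariant chiral system

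Let $S=\pm1$ on two sublattices $A,B$ of equal size. A drive is *chiral* if $Sh_n(t)S=-h_n(T-t)$. This includes every two-step drive between sublattice-symmetric Hamiltonians, with the time origin in the middle of a step. The half-period evolution $F$ then satisfies $U=SF^{-1}SF$, in the bulk and with boundaries. Hence
$$
\lambda-U=SF^{-1}\begin{pmatrix}(\lambda-1)F_{AA}&-(\lambda+1)F_{AB}\\(\lambda+1)F_{BA}&-(\lambda-1)F_{BB}\end{pmatrix}. \tag{3}
$$
Half-period blocks were used for unitary evolutions in Refs. [15,16]. Here each gap gets its own contour. If $r_0$ is admissible for $\lambda=1$, or $r_\pi$ for $\lambda=-1$, set respectively
$$
w_0=\operatorname*{wind}_{|\beta|=r_0}\det F_{BA}(\beta),\qquad
w_\pi=\operatorname*{wind}_{|\beta|=r_\pi}\det F_{AA}(\beta). \tag{4}
$$
Let $N_0$ and $N_\pi$ count the eigenvalues of $U_L$ that converge to $1$ and $-1$, with algebraic multiplicity and at both ends together.

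**Theorem 2.** Let a chiral drive be regular, and let $\lambda_0\in\{1,-1\}$ lie outside $\Lambda$. Let $w$ and $N$ be the corresponding winding and count. The Riesz projections $\mathcal P_>,\mathcal P_<$ of $U_>,U_<$ at $\lambda_0$ obey
$$
\operatorname{tr}S\mathcal P_>=w=-\operatorname{tr}S\mathcal P_<,\qquad
N=\operatorname{rank}\mathcal P_>+\operatorname{rank}\mathcal P_< .
$$
In particular, $N-2|w|$ is nonnegative and even.

To state our main result, call a set of drives *thin* if it is covered by countably many closed sets, each of which meets every complex line of some fixed direction in zero area. A thin set is meagre, and its complement is prevalent in the sense of Ref. [17]. "Almost every" will mean outside a thin set.

**Theorem 3.** For all $q$ and $R$, almost every drive is regular. Within the space of chiral drives, almost every drive is regular and satisfies
$$
N_0=2|w_0|\ \text{ if }1\notin\Lambda,\qquad N_\pi=2|w_\pi|\ \text{ if }-1\notin\Lambda . \tag{5}
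$$

Some exceptions are unavoidable. Take two uncoupled static SSH chains with off-diagonal Bloch entries $(1+\beta^{-1},\,2+\beta)$ and $(\tfrac14+\beta^{-1},\,8+\beta)$. Each open chain is similar to a Hermitian one with $\sqrt2-1\le|E|\le\sqrt2+1$, so $N_0=0$ for small $T$. On $|\beta|=3$, however, the upper entries wind $0$ and $-1$ times, and the lower entries wind $1$ and $0$ times. For small $T$, this radius is therefore admissible and $w_0=1$. By Theorem 3, arbitrarily small chiral perturbations of this drive have exactly two zero modes. This is an instance of the critical skin effect [18].

## Two-step SSH model

Theorem 3 does not decide a given finite-parameter family, so we treat the model of Ref. [6] separately. We let all three of its parameters $t_1,\gamma,t_2$ switch between two values. Absorbing the durations $T_j$, the two steps are
$$
\mathcal H_j=\begin{pmatrix}0&x_j\\y_j&0\end{pmatrix},\qquad x_j=a_j+c_j/\beta,\qquad y_j=b_j+c_j\beta ,
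$$
where $(a_j,b_j,c_j)=T_j(t_1+\gamma/2,\ t_1-\gamma/2,\ t_2)$ in step $j$.

Put $E_j^2=x_jy_j$, $\tau_j=\tan(E_j/2)/E_j$, and $C=\cos(E_1/2)\cos(E_2/2)$. Then $F=e^{-i\mathcal H_2/2}e^{-i\mathcal H_1/2}$ has entries
$$
\begin{aligned}
F_{AA}&=C(1-\tau_1\tau_2x_2y_1),& F_{AB}&=-iC(\tau_1x_1+\tau_2x_2),\\
F_{BA}&=-iC(\tau_1y_1+\tau_2y_2),& F_{BB}&=C(1-\tau_1\tau_2x_1y_2).
\end{aligned}
$$
The radius $r_0$ is fixed by zero winding of $F_{AB}F_{BA}$, and $r_\pi$ by zero winding of $F_{AA}F_{BB}$.

**Theorem 4.** This drive is regular for Lebesgue-almost every $p=(a_1,b_1,c_1,a_2,b_2,c_2)$ in $\mathbb R^6$, and also in $\mathbb C^6$. Theorems 1 and 2 therefore apply to it.

The drive solved in Ref. [6] lies on the hypersurface $b_1/a_1=b_2/a_2$. There $f$ is invariant under $\beta\mapsto b_1/(a_1\beta)$, so both radii can be taken to be $|b_1/a_1|^{1/2}$. In the two symmetric frames, the lower off-diagonal entries of the Floquet matrix are $2F_{BA}F_{AA}$ and $2F_{BA}F_{BB}$. They wind $w_0\pm w_\pi$ times, which reproduces the sum-and-difference structure of the count in Ref. [6].

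## Translation-variant system

The modes counted by Eq. (5) are stable against local disorder.

**Theorem 5.** In the setting of Theorem 2, suppose that $N=2|w|$. There are $\delta,c>0$ and a neighborhood of $\lambda_0$ with the following property for all large $L$. Add any site-dependent chiral perturbation of range at most $R$ with $\int_0^T\|\delta H(t)\|dt<\delta$. Then the neighborhood contains exactly $2|w|$ eigenvalues, all within $O(e^{-cL})$ of $\lambda_0$, uniformly in the perturbation.

The range restriction matters, because couplings between distant cells can be exponentially large in the $r$-norm. Compare the fragility reported in Ref. [12].

## Discussions and conclusion

We have shown that Eqs. (1) and (4) give the open-chain spectrum and the edge-mode count of almost every drive, without a common gauge or a commutation assumption.

Two limitations remain. Within the two-step SSH family we prove the exact net chirality and $N\ge2|w|$, but not equality. Theorem 3 shows only that any excess is removed by arbitrarily small chiral changes of the drive, which may leave that family. Also, Theorem 5 concerns weak disorder and does not describe the Anderson transitions found numerically in Ref. [6].

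---

# Supplemental Material

We use two standard facts.

- A block Toeplitz operator with continuous invertible symbol is Fredholm [19]. In our convention, its index on $l\ge1$ is the winding of the determinant of the symbol, and on $l\le0$ it is the opposite.
- Suppose $X'-X$ is trace class and $\lambda_0\notin\operatorname{spec}X$. Then $\det[(\lambda-X')(\lambda-X)^{-1}]$ vanishes near $\lambda_0$ exactly at the eigenvalues of $X'$. The order of an isolated zero is the algebraic multiplicity [20].

## I. Derivation of Eq. (2)

Let $V(t)$ collect the hoppings across the bond between cells $0$ and $1$. It acts on $2R$ cells. By Duhamel's formula, removing it changes the evolution by a trace-class operator. Thus $D$ is well defined, and each half-line evolution is Toeplitz up to a compact operator.

Let $u(\beta,t)$ be the evolution from $0$ to $t$. The Green's function of $i\partial_t-h(\beta,t)$ with the condition $\psi(T)=\lambda\psi(0)$ is
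$$
g(\beta;t,s)=-i\,u(\beta,t)\big[\theta(t-s)+(\lambda-u(\beta))^{-1}u(\beta)\big]u(\beta,s)^{-1},
$$
where we set $\theta(0)=0$. For a cycle $\Gamma\subset\mathbb C^*$ avoiding the zeros of $f$, define on the $2R$ cells
$$
G_{ll'}(t,s)=\oint_\Gamma\frac{d\beta}{2\pi i\beta}\beta^{l-l'}g(\beta;t,s),\qquad K(t,s)=G(t,s)V(s).
$$
Let $D(\lambda,\Gamma)$ be the classical Fredholm series
$$
\operatorname{Det}(1+K)=\sum_{n\ge0}\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n}\int_{[0,T]^n}\det[K_{\alpha_i\alpha_j}(t_i,t_j)]\,d^nt .
$$
By Hadamard's inequality, the series converges and is locally Lipschitz in the supremum norm of $G$. It is holomorphic in $h$ and $\lambda$. It depends only on the homology class of $\Gamma$ in the complement of the zeros.

Now consider the infinite chain in an admissible $r$-norm, or a ring, with its own Green's function. Let $U_\sigma$ and $G_\sigma$ belong to $H-\sigma V$. Then
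$$
\operatorname{Det}(1+\sigma K)=\det[(\lambda-U_\sigma)(\lambda-U_0)^{-1}]. \tag{S1}
$$
Indeed, for small $\sigma$ we have $G_\sigma=(1+\sigma GV)^{-1}G$. The logarithmic derivative of the left side is therefore $\int\operatorname{tr}[G_\sigma(t,t)V(t)]dt$. The right side has the same logarithmic derivative, because
$$
\partial_\sigma U_\sigma=iU_\sigma\int_0^TU_\sigma(t)^{-1}V(t)U_\sigma(t)\,dt .
$$
Both sides are entire in $\sigma$ and equal $1$ at $\sigma=0$, which proves Eq. (S1). In particular, $D(\lambda)=D(\lambda,\{|\beta|=r\})$. The admissible radii fill an annulus without zeros, so $D$ does not depend on $r$.

Apply Eq. (S1) to the twisted ring $\psi_{l+L}=r^L\psi_l$. Cutting it gives the open chain, so
$$
\det(\lambda-U_L)=\operatorname{Det}(1+K_L)\prod_{\beta^L=r^L}f(\beta,\lambda).
$$
Here $K_L$ is obtained by replacing the contour integral with the average over $\beta^L=r^L$. Such averages converge exponentially for functions holomorphic on an annulus. This applies to $\beta^{l-l'}g$, uniformly in $t,s$. It also applies to $\ln f$, which is single valued because $\nu=0$. Equation (2) follows, with $\Phi$ the circular mean of $\ln f$.

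By Jensen's formula, the circular mean of $\ln|f|$ is convex in $\ln r$, with slope $\nu$. Admissible radii minimize it, so $\operatorname{Re}\Phi=\varphi$.

## II. Limiting spectrum

We first record a consequence of this convexity.

**(J)** If $\lambda\in\Lambda$ and $\varphi(\lambda)>-\infty$, then some circle carries $k\ge2$ zeros of $f$, counted with multiplicity, and $\nu$ jumps across it from $-j$ to $k-j$ with $0<j<k$.

Otherwise $f(\cdot,\lambda)$ would vanish identically, or the nonzero integer slope would have a fixed sign. In either case $\varphi(\lambda)=-\infty$.

For a regular drive, Eq. (2) gives $L^{-1}\ln|\det(\lambda-U_L)|\to\varphi$ almost everywhere. All eigenvalues lie in a fixed disc, so these potentials are bounded in $L^2_{\rm loc}$. They therefore converge in $L^1_{\rm loc}$, and taking the Laplacian gives the weak limit in (a). Its support lies in $\Lambda$, since $\varphi$ is harmonic elsewhere.

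Conversely, suppose that the limit measure vanishes near some $\lambda_*\in\Lambda$. There $\varphi$ agrees almost everywhere with a harmonic function. As an infimum of upper semicontinuous functions, $\varphi$ is upper semicontinuous, so $\varphi(\lambda_*)>-\infty$. By (J) and Jensen's formula, near $\lambda_*$,
$$
\varphi=\text{harmonic}+\max_{|I|=j}\Big(-\sum_{a\in I}\ln|\beta_a(\lambda)|\Big),
$$
where $I\subset\{1,\dots,k\}$ labels the zeros near that circle. In particular $\varphi$ is continuous there, hence harmonic.

Substitute $\lambda=\lambda_*+\zeta^m$ so that the $\beta_a$ become holomorphic in $\zeta$. The functions under the maximum are then harmonic and agree at $\zeta=0$. Their maximum is harmonic too, so they all coincide by the minimum principle. Thus all $|\beta_a|$ are equal, and $\Lambda$ contains a disc. This contradicts regularity and proves (a).

By (a), every point of $\Lambda$ is a limit of eigenvalues. Outside $\Lambda$, apply Rouché's theorem to Eq. (2). A zero of order $m$ attracts $m$ eigenvalues at distance $O(e^{-cL/m})$, and there are no other limit points. This proves (b). ∎

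## III. Edge index

The formula for $N$ in Theorem 2 follows from Theorem 1(b) and the second standard fact.

In the bulk, $\det F(\beta)=\exp[-i\int_0^{T/2}\operatorname{tr}h\,dt]$ has zero winding. By Eq. (3), $\det F_{AB}$ therefore winds $-w_0$ times on $|\beta|=r_0$, and $\det F_{BB}$ winds $-w_\pi$ times on $|\beta|=r_\pi$. On the half-line $l\ge1$, the block in Eq. (4) has index $w$. We identify this index with $\operatorname{tr}S\mathcal P$, adapting the unitary argument [16] to allow Jordan blocks.

Drop the subscript $>$, and put
$$
S'=SU=F^{-1}SF,\qquad \Pi=\tfrac12(1+S),\qquad \Pi'=\tfrac12(1-\lambda_0S').
$$
The block in question is equivalent to $\Pi'\Pi:\operatorname{ran}\Pi\to\operatorname{ran}\Pi'$. Since $SUS=U^{-1}$, the projection $\mathcal P$ commutes with $S$ and $S'$. We can thus compute the index separately on $\ker\mathcal P$ and $\operatorname{ran}\mathcal P$.

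The operator $Y=\Pi+\Pi'-1=\frac12S(1-\lambda_0U)$ satisfies $Y\Pi=\Pi'\Pi=\Pi'Y$. It is invertible on $\ker\mathcal P$, so that subspace contributes no index.

On the finite-dimensional space $\operatorname{ran}\mathcal P$, write $\lambda_0U=e^{X}$ with $X$ nilpotent. Then $SXS=-X$, so $\lambda_0S'=e^{-X/2}Se^{X/2}$. Hence $\Pi'$ and $1-\Pi$ have equal rank there, and the index is $\operatorname{tr}S\mathcal P$.

The other half-line gives $-w$. Each projection therefore has rank $|w|$ plus a nonnegative even integer. ∎

## IV. Almost every drive

The zero set of a holomorphic function on a ball is thin, unless the function vanishes identically. Indeed, near any point one can choose a direction leading to a point where the function is nonzero. On all nearby parallel lines the zeros are then discrete, and separability gives a countable cover.

### A. The area of $\Lambda$

Define
$$
\Theta(\beta,\omega)=\det\big[f(\omega\beta,u(\beta))/(\omega-1)\big].
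$$
By the Cayley-Hamilton theorem, this is holomorphic also at $\omega=1$. Call the drive *nonresonant* if $\Theta(\cdot,\omega)\not\equiv0$ for every $|\omega|=1$.

**Lemma 1.** For a nonresonant drive, $\Lambda$ has zero area.

*Proof.* Kiselman's minimum principle states that if a plurisubharmonic function of $(\lambda,\zeta)$ is independent of $\operatorname{Im}\zeta$, then its infimum over $\zeta$ is subharmonic or identically $-\infty$ [21]. Apply it to Eq. (1) with $r=|e^\zeta|$. Since $\varphi$ is finite for large $\lambda$, the set $\{\varphi=-\infty\}$ has zero area.

If $f=\partial_\beta f=0$, then $\Theta(\beta,1)=0$. So multiple zeros occur for only countably many $\lambda$. By (J), almost every point of $\Lambda$ thus has two distinct simple zeros of equal modulus.

Countably many pairs of local holomorphic branches $\beta_1(\lambda),\beta_2(\lambda)$ cover these zeros. If $|\beta_2/\beta_1|=1$ on a set of positive area, the ratio is a unimodular constant $\omega\ne1$. The branch $\beta_1$ is nonconstant, because $f$ is monic in $\lambda$. Hence $\Theta(\cdot,\omega)$ vanishes on an open set, a contradiction. ∎

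Both spaces of drives contain a nonresonant element $h_*$. With distinct $\alpha_a\in(0,\pi)$, take $Th_*=\operatorname{diag}(\beta+\alpha_a)$ in general, and $Th_*=\bigoplus_a(\beta+\alpha_a)\sigma_x$ in the chiral case. The eigenvalue functions $e^{\mp i(\beta+\alpha_a)}$ are distinct and nonconstant. No rotation $\beta\mapsto\omega\beta$ with $\omega\ne1$ maps one of them to itself or to another.

Nonresonance is an open condition, by compactness of the circle. Given $h_0$, put $v=h_*-h_0$. For $h$ near $h_0$, the line $h+sv$ then contains a nonresonant drive at $s=1$. The set
$$
\{(s,\omega)\in\mathbb C\times\mathbb C^*:\Theta_{h+sv}(\cdot,\omega)\equiv0\}
$$
is a proper analytic subset, with no component $\mathbb C\times\{\omega_0\}$ for $|\omega_0|=1$. Its intersection with $|\omega|=1$ is therefore a countable union of points and analytic arcs. Their projection to $s$ has zero area, so the resonant drives form a thin set.

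### B. Bulk pulses generate boundary operators

The next lemma uses the Lie-bracket method of control theory [22].

**Lemma 2.** Let $W(h)$ be the half-line evolution of an arbitrary drive over $[0,\tau]$, in a fixed $r$-norm. Let $\Psi$ be holomorphic on an operator-norm neighborhood of $W_0=W(h_0)$. If $\Psi(W(h))=0$ for all $h$ near $h_0$, then $\Psi(W_0+B)=0$ for all small compact operators $B$.

*Proof.* Rescale time so that $h_0$ acts during $[0,\tau-\eta]$. This preserves $W_0$, and for small $\eta$ it changes the drive arbitrarily little in norm. Filling the remaining time with weak pulses gives
$$
\Psi(e^{s_nX_n}\cdots e^{s_1X_1}W_0)=0
$$
for small $s_i$ and any translation-invariant nearest-neighbor operators $X_i$ truncated to the half-line.

Thus all iterated derivatives of $\Psi$ along the vector fields $W\mapsto X_iW$ vanish at $W_0$. The same holds along any $X$ in the Lie algebra generated by the $X_i$, since brackets are linear combinations of such iterated derivatives. By analyticity, $\Psi(e^XW_0)=0$ whenever this $X$ has small norm.

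Let $Z$ and $Z'$ be the backward and forward shifts on $l\ge1$. For any $q\times q$ matrix $M$,
$$
[Z\otimes M,\,Z'\otimes1]=|1\rangle\langle1|\otimes M,\qquad
[\,|1\rangle\langle n|\otimes M,\,Z\otimes1]=|1\rangle\langle n+1|\otimes M .
$$
Likewise we obtain every $|m\rangle\langle1|\otimes M$. One more commutator gives every $|m\rangle\langle n|\otimes M$.

The Lie algebra therefore contains all finitely supported matrices, which are norm dense in the compact operators. Approximating $\ln(1+BW_0^{-1})$ by them proves the claim. The other half-line is its mirror image. ∎

### C. Proof of Theorem 3

For $\lambda\notin\Lambda$, the operator $\lambda-U_>$ is Fredholm of index $\nu=0$. Cover the set of pairs $(h,\lambda)$ with $\lambda\notin\Lambda(h)$ by countably many products of a ball and a disc. Choose them so small that on each product one radius is admissible and one finite-rank $B_0$ makes $\lambda-U_>-B_0$ invertible. The holomorphic function
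$$
d(h,\lambda)=\det[(\lambda-U_>)(\lambda-U_>-B_0)^{-1}]
$$
detects the eigenvalues of $U_>$ with their multiplicities.

Fix $\lambda_1\ne\pm1$ in the disc, and suppose that $d(\cdot,\lambda_1)$ vanishes on the ball. By Lemma 2, $\lambda_1-U_>$ stays noninvertible under all small compact perturbations of $U_>$. This is impossible for a Fredholm operator of index zero.

In the chiral case the first half of the drive is unrestricted, so we apply Lemma 2 to $F$. For $\lambda_1\ne\pm1$, compact perturbations of $F$ produce arbitrary compact perturbations of the block matrix in Eq. (3). We reach the same contradiction.

Removing the thin zero sets of all the functions $d(\cdot,\lambda_1)$, for both ends, leaves drives for which $D$ has isolated zeros. Together with part A, this proves regularity.

For Eq. (5), use products centered at $\lambda_0=\pm1$. The winding $w$ is constant on each ball. The Taylor coefficient of $d$ of order $|w|$ at $\lambda_0$ is a holomorphic function of $F$. By Lemma 2, it is enough to make this coefficient nonzero by an arbitrarily small compact perturbation of $F$.

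Take $\lambda_0=1$ and $w\ge0$. The blocks $F_{BA}$ and $F_{AB}$ have indices $w$ and $-w$. Small finite-rank perturbations make $F_{BA}$ surjective and $F_{AB}$ injective. A further one, of $F_{AA}$, makes the induced map
$$
J:\ker F_{BA}\longrightarrow\operatorname{coker}F_{AB}
$$
an isomorphism of $w$-dimensional spaces. The Schur complement of the block matrix in Eq. (3), taken on its kernel and cokernel at $\lambda=1$, is $(\lambda-1)J+O((\lambda-1)^2)$. Hence $d$ vanishes to order exactly $w$.

For $w<0$, exchange $A$ and $B$. For $\lambda_0=-1$, exchange the roles of the diagonal and off-diagonal blocks. Outside a thin set, each end therefore has multiplicity at most $|w|$. Theorem 2 gives equality. ∎

## V. Two-step SSH model

Write $P_j=x_jy_j$, $Q=x_1y_2+x_2y_1$, $\mathsf C_j=\cos\sqrt{P_j}$, and $\mathsf S_j=\sin\sqrt{P_j}/\sqrt{P_j}$. Then
$$
f=2\lambda\,[z-\Delta(\beta)],\qquad z=\tfrac12(\lambda+\lambda^{-1}),\qquad
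\Delta=\mathsf C_1\mathsf C_2-\tfrac12Q\,\mathsf S_1\mathsf S_2 .
$$
Resonance means that $\Delta$ is constant, or that $\Delta(\omega\beta)\equiv\Delta(\beta)$ for some $\omega\ne1$. Both are excluded if the Laurent coefficient of $\beta$ in $\Delta$ is nonzero. That coefficient is entire in $p$, and it is nontrivial because
$$
\Delta=1-\tfrac12(x_1+x_2)(y_1+y_2)+O(|p|^4).
$$
By Lemma 1, $\Lambda$ has zero area for almost every real or complex $p$. It remains to treat $D$, which we first do for complex $p$.

**Lemma 3.** For almost every $p\in\mathbb C^6$ and every $\rho>0$, each component of $\{|\Delta|<\rho\}$ is relatively compact in $\mathbb C^*$.

*Proof.* Let $\beta=s^2\to\infty$. Then $E_j=e_js+O(1/s)$ with $e_j^2=a_jc_j$, and
$$
\Delta=\cos E_1\cos E_2-\kappa\sin E_1\sin E_2,\qquad
\kappa\to\kappa_\infty=\frac{a_1c_2+a_2c_1}{2e_1e_2}.
$$
For almost every $p$, the ratio $e_1/e_2$ is finite and nonreal, and $\kappa_\infty\ne\pm1$.

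Consider a sequence $s\to\infty$ with $|\Delta|\le\rho$. Along a subsequence, one of the $\operatorname{Im}E_j$, say the second, tends to $+\infty$ or $-\infty$. Dividing by $\cos E_2$ gives
$$
e^{2iE_1}\to-\frac{1\pm\kappa_\infty}{1\mp\kappa_\infty},
$$
which is finite and nonzero. Thus all large $s$ with $|\Delta|\le\rho$ lie within $o(1)$ of four arithmetic progressions.

These neighborhoods meet only a vanishing fraction of the circles $|s|=\text{const}$. So $|\Delta|>\rho$ on arbitrarily large circles. The same argument, with $b_j$ in place of $a_j$, gives arbitrarily small circles. ∎

**Lemma 4.** For almost every $p\in\mathbb C^6$, the critical points of $\Delta(\beta)$ are nondegenerate and have distinct critical values.

*Proof.* Put $\Delta_a=\sum_jc_j\partial_{a_j}\Delta$ and $\Delta_b=\sum_jc_j\partial_{b_j}\Delta$. With a prime denoting $\partial_\beta$,
$$
\beta\Delta'=-\Delta_a/\beta+\beta\Delta_b,\qquad
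\sum_jc_j\partial_{c_j}\Delta=\Delta_a/\beta+\beta\Delta_b . \tag{S2}
$$

*Step 1: for almost every $p$, the functions $\Delta_a,\Delta_b$ have no common zero.* Regard $\Delta$ as a function of $(P_1,P_2,Q)$, with partial derivatives $\Delta_1,\Delta_2,\Delta_Q$. Then
$$
\begin{pmatrix}\Delta_a\\\Delta_b\end{pmatrix}=M\begin{pmatrix}c_1\\c_2\end{pmatrix},\qquad
M=\begin{pmatrix}y_1&y_2\\x_1&x_2\end{pmatrix}\begin{pmatrix}\Delta_1&\Delta_Q\\\Delta_Q&\Delta_2\end{pmatrix}.
$$
Here $M$ depends only on $(x,y)\in\mathbb C^4$, and its entries are the four partial derivatives of $\Delta$ in these variables.

The determinant of $M$ is not identically zero. It is nonzero when $P_1=\pi^2$, $Q\mathsf S_2\ne0$, and $x_1y_2\ne x_2y_1$.

The set $M=0$ has codimension at least two. Off the quadric $x_1y_2=x_2y_1$, it requires $\Delta_Q=\Delta_1=\Delta_2=0$, which forces $\mathsf S_1=\mathsf S_2=0$. It cannot contain that irreducible quadric, on which $\Delta$ is nonconstant.

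Distinguishing ranks one and zero, we see that $Mc=0$ has codimension at least two in $(x,y,c)$. For each $\beta$, these are linear coordinates on the space of $p$. The common zeros thus form a set of dimension at most five in $(p,\beta)$, whose projection to $\mathbb C^6$ is null. We now work outside this set.

*Step 2: nondegeneracy.* At a critical point, Eq. (S2) gives $\Delta_a=\beta^2\Delta_b\ne0$. The derivatives of $\beta\Delta'$ in the two parameter directions above are $\beta\Delta_a'$ and $\beta\Delta_b'$. If both vanish, then $(\beta\Delta')'=2\Delta_b\ne0$. So zero is a regular value of $(p,\beta)\mapsto\beta\Delta'$. Sard's theorem gives nondegeneracy for almost every $p$.

*Step 3: distinct values.* A nondegenerate critical value is locally holomorphic in $p$. Its derivatives along $\sum c_j\partial_{b_j}$ and $\sum c_j\partial_{c_j}$ are $\Delta_b\ne0$ and $2\beta\Delta_b$. These two numbers determine $\beta$. Two different critical points therefore have equal values only on countably many hypersurfaces. ∎

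*Proof of Theorem 4.* We use a monodromy argument in the spirit of the uniform position principle for algebraic curves. Fix $p$ as in Lemmas 3 and 4. Suppose that $D$ vanishes near a point $\lambda_*$ with admissible radius $r$. Choose $\lambda_1$ with $|\lambda_1|>e^{\|h\|}$. At both $\lambda_1$ and $1/\lambda_1$, the unit circle is admissible and $D\ne0$, by the norm bounds on the evolution and its inverse. We may assume that the corresponding values $z_*,z_1$ are neither critical values nor $\pm1$.

Choose $\rho>\max(|z_*|,|z_1|)$, not the modulus of a critical value, so large that one component $\Omega$ of $\{|\Delta|<\rho\}$ contains the closed annulus between the radii $r$ and $1$. By Lemma 3, $\Delta$ is a finite branched covering of the disc $|z|<\rho$ by $\Omega$.

Its monodromy group is transitive, because $\Omega$ is connected. By Lemma 4 it is generated by transpositions. It is therefore the full symmetric group on a fiber.

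Let $\Gamma_0$ be the part of $\partial\Omega$ on the inner side of the annulus, with its orientation reversed. For a subset $I$ of a fiber, let $\Gamma(I)$ be $\Gamma_0$ plus a small positive circle around each point of $I$. The two admissible circles are homologous to $\Gamma(I_*)$ at $z_*$ and to $\Gamma(I_1)$ at $z_1$, where $I_*$ and $I_1$ are the fiber points inside them.

The winding of $z-\Delta$ along $\Gamma_0$ is the same for all $|z|<\rho$. Both admissible circles have winding zero, so $|I_*|=|I_1|$.

By full monodromy, some path from $z_*$ to $z_1$ carries $I_*$ to $I_1$. Choose it to avoid $\pm1$, and lift it to the $\lambda$ plane. It continues $D(\lambda,\Gamma(I))$ analytically from a function that vanishes identically to $D$ near $\lambda_1$ or $1/\lambda_1$. This is a contradiction.

Finally, cover the pairs $(p,\lambda)$ with $\lambda\notin\Lambda(p)$ by countably many products of a complex ball and a disc, each with a fixed admissible radius. Every ball contains a parameter of the kind just treated. So for some $\lambda$ in the disc, $D(\cdot,\lambda)$ is a nonzero holomorphic function on the ball. Its zeros are null in both $\mathbb C^6$ and $\mathbb R^6$. Removing these countably many sets completes the proof. ∎

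## VI. Disorder

Work in the admissible $r$-norm. The size of a perturbation of range $R$ in this norm is bounded by a constant times its ordinary size, independently of $L$. Choose a small contour $|\ln(\lambda/\lambda_0)|=\eta$ on and inside which $D$ has no zero other than $\lambda_0$.

The clean resolvent $(\lambda-U_L)^{-1}$ is uniformly bounded on this contour for large $L$. To see this, solve the cut-ring equation with $\lambda\psi(0)-\psi(T)=\chi$ as
$$
\psi=\psi^{\rm ring}-G_LV\psi ,
$$
where $G_L$ is the ring Green's function. Both $G_L$ and the map $\chi\mapsto\psi^{\rm ring}$ are uniformly bounded. On the $2R$ cells at the cut, $1+K_L$ converges to $1+K$, which is invertible because $D\ne0$.

For small $\delta$, the resolvent bound persists under the perturbation. The Riesz projection $\mathcal P_L$ inside the contour therefore keeps its rank $2|w|$.

Extend the disorder by zero to a half-line issuing from each end. By continuity, each perturbed half-line projection $\mathcal P$ has rank $|w|$ and $\operatorname{tr}S\mathcal P=\pm w$. It commutes with $S$, because the contour is invariant under $\lambda\mapsto1/\lambda$. Hence $S$ is a scalar on its range. There $U=SU^{-1}S=U^{-1}$, and so $U=\lambda_0$.

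The same argument works for a slightly smaller radius at the left end and a slightly larger one at the right end. Apply the perturbed projections to fixed bases of clean modes in these stronger norms. This gives $|w|$ uniformly independent eigenvectors at each end, with uniform exponential decay in the $r$-gauge.

Truncate these vectors to the chain and normalize them. Duhamel's formula gives $\|(U_L-\lambda_0)\psi\|_r=O(e^{-cL})$ for each. The resolvent bound then gives $\mathcal P_L\psi=\psi+O(e^{-cL})$. The $2|w|$ projected vectors thus form a uniformly conditioned basis of $\operatorname{ran}\mathcal P_L$, and
$$
\|(U_L-\lambda_0)\mathcal P_L\|_r=O(e^{-cL}).
$$
This proves Theorem 5. ∎
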